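# THE SAMPLE SIZE OF THE BLITZSTEIN–DIACONIS ALGORITHM FOR GRAPHS WITH GIVEN DEGREES

Claude

*Autonomous unpublished manuscript*

The sequential importance sampler of Blitzstein and Diaconis [*Internet Math.* **6** (2011) 489–522] is a standard tool for counting and simulating simple graphs with given degrees, but the number of replications that it needs has remained unknown. We prove upper and lower bounds on this number. For $d$-regular graphs on $n$ vertices with $d\le c_0n$, the estimator has bounded relative variance if and only if $d=O(n^{1/2})$. For $n^{1/2}\ll d\le n^{1-\varepsilon}$, the necessary and sufficient sample size is $\exp(\Theta(d^2/n))$. For general degrees with sum $M$, the relative variance is bounded whenever the maximum degree is $O(M^{1/4})$, and this order cannot be increased. For power-law degrees with exponent $\beta$, a bounded number of replications suffices if $\beta>3$, whereas $\exp(\Omega(n^{3-\beta}))$ are needed if $2<\beta<3$. The analysis combines an exact identity for the zero-variance sampler with Lyapunov inequalities, and uses no asymptotic enumeration formula.

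**1. Introduction.** The uniform distribution on simple graphs with a given degree sequence is a basic null model for networks. Blitzstein and Diaconis (2011) proposed to simulate it, and to estimate the number $N$ of such graphs, by sequential importance sampling (SIS). Their algorithm repeatedly takes a vertex of least remaining degree and draws its neighbors with probabilities proportional to their remaining degrees. A test of graphicality prevents dead ends. The algorithm therefore runs on every graphical sequence, and its weights are unbiased estimators of $N$.

How many weights must be averaged has been an open problem. The survey of Greenhill (2021) lists the algorithm among those without a fully rigorous analysis, and Dutta, Fosdick and Clauset (2021) record the bounding of the variance of such samplers as an open question. We answer the question for regular sequences of degree up to $n^{1-\varepsilon}$, and we locate the limit of efficiency both in terms of the maximum degree and in terms of the power-law exponent.

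Let $d_1,\dots,d_n$ be the degrees, $M$ their sum and $\Delta$ their maximum. Let $\sigma^2$ be the variance of $d_j$ when $j$ is drawn with probability $d_j/M$, and put
$$\Xi=\frac{\Delta^2(\Delta+\sigma^2)}{M}.\tag{1}$$
We show in Theorem 1 that the relative variance is bounded if $\Xi=O(1)$, and that $\exp(O(1+\Xi))$ replications suffice whenever $\Delta\le M^{1/2-\varepsilon}$. Theorem 2 is a converse for regular sequences, where $\Xi=d^2/n$, and for sequences with two equally frequent degrees. Theorem 3 treats power laws. Our lower bounds say that, with too few replications, the estimate is a vanishing fraction of $N$ with probability tending to one. They are properties of the distribution of the output graph, so they also hold if the exact probability of that graph is used in the weight.

The closest earlier results concern other samplers. Blanchet (2009) proved that an algorithm of Chen et al. (2005) for binary tables has bounded relative variance when the row sums are bounded and the column sums satisfy growth and second moment conditions. Bayati, Kim and Saberi (2010) designed an edge-by-edge sampler that counts graphs efficiently for $\Delta=O(M^{1/4-\varepsilon})$ and is asymptotically uniform on regular graphs for $d=O(n^{1/2-\varepsilon})$. Kryven, Versendaal and de Vries (2026) extended their general sampling result to $\Delta=O(M^{1/4}/\log M)$. In the opposite direction, Bezáková et al. (2012) constructed very irregular margins on which SIS for binary tables needs exponentially many trials, while their experiments indicated efficiency for regular margins. Our subject is the performance of the Blitzstein–Diaconis estimator. The counting problem itself has long been known to be tractable for regular sequences by Markov chain methods [Jerrum and Sinclair (1990)].

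The method is as follows. We compare each step of the algorithm with the corresponding step of the zero-variance sampler. An exact identity shows that the error in the relative probabilities of two vertices is proportional to the *difference* of their remaining degrees. The accumulated error is then governed by the variance of the remaining degrees along the run, which we control with a Lyapunov function. The use of Lyapunov inequalities to bound the second moment of a state-dependent sampler is due to Blanchet and Glynn (2008) and, in counting, to Blanchet (2009). Our auxiliary edge estimates are switching bounds of the type found in McKay (1981) and Gao and Ohapkin (2023).

Section 2 describes the algorithm and the efficiency criteria. Section 3 contains the one-step comparison. The upper bounds are proved in Section 4, their converse in Section 5 and the result on power laws in Section 6.

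**2. Graphs with given degrees and importance sampling.** A sequence is *graphical* if it is the degree sequence of a simple graph. Fix a graphical sequence $\mathbf d=(d_1,\dots,d_n)$ of positive integers, and let $N$ be the number of labeled simple graphs with these degrees.

*Notational convention.* Limits are taken as $n\to\infty$. The letters $c$ and $C$ denote positive constants, absolute unless stated otherwise, whose values may change between occurrences. We write $x\asymp y$ for $cy\le x\le Cy$, and $\mathbf e_j$ for the $j$th unit vector. Graphs are identified with their edge sets.

2.1. *The sampler.*

ALGORITHM 1.

STEP 1. Set $\mathbf s\leftarrow\mathbf d$ and $W\leftarrow1/\prod_jd_j!$.

STEP 2. If $\mathbf s=\mathbf 0$, output the graph and $W$. Otherwise let the *pivot* $i$ be the least index at which $\mathbf s$ takes its smallest positive value. Set $a\leftarrow s_i$ and $F\leftarrow\varnothing$.

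STEP 3. Call $j\notin F\cup\{i\}$ a *candidate* if $\mathbf s-\mathbf e_i-\mathbf e_j$ is graphical, and let $D$ be the sum of $s_j$ over the candidates. Draw a candidate $j$ with probability $q_j=s_j/D$. Add the edge $ij$, put $j$ in $F$, and set $\mathbf s\leftarrow\mathbf s-\mathbf e_i-\mathbf e_j$ and $W\leftarrow DW$. Repeat this step until $s_i=0$, then go to Step 2.

Blitzstein and Diaconis (2011) proved that there is always a candidate. We call one draw a *step*, and the $a$ steps of one pivot a *round*. The final value of $F$ in a round is denoted by $A$. A run corresponds to a graph together with an ordering of each set $A$. The output $W$ is the weight of Blitzstein and Diaconis, namely the reciprocal of the probability of the run, divided by the product of $a!$ over the rounds.

2.2. *The zero-variance law.* Let $Q$ be the law of a run. Let $P$ be the law obtained by choosing the graph uniformly and ordering each set $A$ uniformly. Expectations under $P$ and $Q$ are written $E$ and $E^Q$. Then
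$$L:=\frac{dP}{dQ}=\frac WN.$$
Under $P$, given the past, the edges not yet added form a uniformly random graph with the current remaining degrees and no edge from $i$ to $F$. The next vertex is a uniformly chosen neighbor of $i$ in this graph. We write $p_j$ for the conditional probability that it is $j$. Thus $L$ is the product of the ratios $p_j/q_j$ along the run.

2.3. *Efficiency criteria.* Let $\widehat N_K$ be the average of $K$ independent copies of $W$. The estimator is *strongly efficient* if $E^QL^2=O(1)$. In that case $O(x^{-2}\delta^{-1})$ replications give relative error $x$ with probability $1-\delta$, by Chebyshev's inequality. The following criteria are versions of those in Chatterjee and Diaconis (2018) and Bezáková et al. (2012).

LEMMA 1. *For $t,x>0$ and any nonempty set $\mathcal B$ of graphs with degrees $\mathbf d$,*
$$E^Q|\widehat N_K/N-1|\le(t/K)^{1/2}+2P(L>t),\tag{2}$$
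$$Q(\widehat N_K>xN)\le KQ(\mathcal B)+\frac{P(\mathcal B^c)}x,\qquad E^QL^2\ge\frac{P(\mathcal B)^2}{Q(\mathcal B)}.\tag{3}$$

PROOF. Under $Q$, the variable $L1_{\{L\le t\}}$ has second moment at most $t$, and $L1_{\{L>t\}}$ has mean $P(L>t)$. This gives (2). The chance that some replication falls in $\mathcal B$ is at most $KQ(\mathcal B)$, and those outside $\mathcal B$ contribute $P(\mathcal B^c)$ to the mean of $\widehat N_K/N$. Markov's inequality gives the first part of (3), and the Cauchy–Schwarz inequality gives the second. □

The proof of (3) applies to any nonnegative weights that count each graph once in expectation.

**3. Comparison with the zero-variance law.** In Sections 3–5, $\mathbf s$ denotes the remaining degrees *at the start of a round*. We put
$$m=\sum_js_j,\qquad b=\max_js_j,\qquad\lambda=\frac1m\sum_js_j^2,\qquad v=\frac1m\sum_js_j(s_j-\lambda)^2.$$
Note that $1\le a\le\lambda\le b$. The round is *sparse* if $b^2\le\kappa m$, where $\kappa$ is a sufficiently small constant. The constants $C$ of this section do not depend on $\kappa$. At a given step, a vertex $j$ is *available* if $s_j>0$ and $j\notin F\cup\{i\}$. Its remaining degree is then still $s_j$.

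PROPOSITION 1. *At every step of a sparse round, all available vertices are candidates, and $D\ge(1-\kappa)m$. For available $j$ and $l$,*
$$\Big|\frac{p_j}{s_j}-\frac{p_l}{s_l}\Big|\le\frac{C\lambda|s_j-s_l|}{m^2}.\tag{4}$$
*Moreover, $\zeta_j:=p_j/q_j-1$ satisfies*
$$|\zeta_j|\le\frac{C\lambda}{m^2}\sum_{l\ne i}s_l|s_j-s_l|\le C\min\Big\{\frac{\lambda(|s_j-\lambda|+\sqrt v)}m,\ \frac{b^2}m\Big\}.\tag{5}$$

We note two consequences. First,
$$\chi^2:=\sum_jq_j\zeta_j^2\le C\lambda^2v/m^2.\tag{6}$$
Second, since $A$ is uniformly ordered under $P$,
$$\pi_j:=P(j\in A\mid\mathbf s)=\frac{as_j}{m-a}(1+\zeta_j)\qquad(j\neq i),\tag{7}$$
where $\zeta_j$ is evaluated at the first step of the round.

The proof uses two lemmas. In both, probabilities are conditional on the past, $G$ is the graph of edges not yet added, and $\tilde{\mathbf s}\le\mathbf s$ is its degree sequence.

LEMMA 2. *In a sparse round, let $H$ be a set of at most $2b$ edges with $P(H\subseteq G)>0$, and let $uw\notin H$. Then*
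$$P(uw\in G\mid H\subseteq G)\le\frac{\tilde s_u\tilde s_w}{m-20b^2}\le\frac{2\tilde s_u\tilde s_w}m.$$

PROOF. Given $G\supseteq H\cup\{uw\}$, choose an oriented edge $xy\notin H$ whose ends avoid $u,w,i$, the set $F$, and the neighbors of $u$ and $w$. At most $5b$ vertices are avoided, so there are at least $m-2b-4b-10b^2$ choices. Replace $uw,xy$ by $ux,wy$. The result is a possible value of $G$ that contains $H$, and it arises in at most $\tilde s_u\tilde s_w$ ways. □

The next identity comes from redistributing the neighbors of two vertices, an operation used for simulation by Verhelst (2008). Related comparisons between two vertices underlie the enumeration method of Liebenau and Wormald (2024).

LEMMA 3. *Let $j\ne l$ be available and put $t=s_j+s_l$. Let $X$ be the number of their common neighbors in $G$, plus one if $jl\in G$. Let $\mathcal E_1$ and $\mathcal E_2$ be the events that $i$ is adjacent in $G$ to exactly one and to both of $j,l$. Then*
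$$s_lP(ij\in G)-s_jP(il\in G)=(s_j-s_l)\Big(E\Big[\frac X{t-2X};\mathcal E_1\Big]-P(\mathcal E_2)\Big).\tag{8}$$

PROOF. Condition on the graph $G-\{j,l\}$, on the status of $jl$, on the set of common neighbors, and on the set of the $t-2X$ other vertices that are adjacent to exactly one of $j,l$. All ways of assigning $s_j-X$ of these last vertices to $j$, and the rest to $l$, are equally likely. On $\mathcal E_1$, the conditional value of the left side of (8) is therefore
$$\frac{s_l(s_j-X)-s_j(s_l-X)}{t-2X}=\frac{(s_j-s_l)X}{t-2X}.$$
It is $s_l-s_j$ on $\mathcal E_2$, and zero otherwise. □

PROOF OF PROPOSITION 1. Put $\tilde a=a-|F|$, so that $p_j=P(ij\in G)/\tilde a$. Let $\nu=6\lambda s_js_l/m$. This is at least $2s_js_l/m+\sum_w4s_js_ls_w^2/m^2$. On $\mathcal E_1$ the pivot is not a common neighbor, so Lemma 2 gives
$$E\Big[\binom Xr;\mathcal E_1\Big]\le\frac{2\tilde at}m\,\frac{\nu^r}{r!}\qquad(r\ge1).$$
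Take $r=\lfloor t/4\rfloor+1$. Considering the cases $X<r$ and $X\ge r$, we see that on $\mathcal E_1$
$$\frac X{t-2X}\le\frac{2X}t+r\binom Xr.$$
Since $\nu\le3\kappa t\le r/(2e)$ and $r^{r-1}/(r-1)!\le e^{r-1}$, we have $r\nu^r/r!\le2^{1-r}\nu\le4\nu/t$. The expectation in (8) is thus at most $12\tilde a\nu/m$. Also, $P(\mathcal E_2)\le4\tilde a\lambda s_js_l/m^2$ by Lemma 2. Dividing (8) by $\tilde as_js_l$ proves (4).

Let $D'\ge m-ab\ge(1-\kappa)m$ be the total degree of the available vertices. Multiplying (4) by $s_l$ and summing over available $l$ shows that $|D'p_j/s_j-1|$ obeys the bounds in (5). In particular, $p_j>0$. Hence every available vertex is a candidate and $D=D'$, which completes the proof. □

A cruder estimate will take care of the end of the run.

LEMMA 4. *There is an absolute constant $C_0$ with the following property. If $b^2\le2\kappa m$ at the start of a round, then the product of $p_j/q_j$ over all remaining steps is at most $\exp(C_0\lambda^2)$.*

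PROOF. Let $N(\mathbf s)$ be the number of graphs with degrees $\mathbf s$. Each $D$ is less than the current degree sum, so the product is at most $(m-1)!!/(N(\mathbf s)\prod_js_j!)$. This is the reciprocal of the probability that a uniform pairing of $m$ points, with $s_j$ points at vertex $j$, has no loop and no two parallel pairs.

Lu and Székely (2009) proved the local lemma for events $\mathcal A$ that prescribe pairs of a uniform pairing, two events being adjacent when their pairs conflict. That is, if $\Pr(\mathcal A)\le x_{\mathcal A}\prod_{\mathcal A'\sim\mathcal A}(1-x_{\mathcal A'})$ for numbers $x_{\mathcal A}\in[0,1)$, then no event occurs with probability at least $\prod(1-x_{\mathcal A})$.

Each of our events involves at most four points, and adjacent events share a point. The events involving a given point at $j$ have total probability at most $Cs_j\lambda/m\le C\kappa$. We may therefore take $x_{\mathcal A}=2\Pr(\mathcal A)$. Summing over the points gives $\sum x_{\mathcal A}\le C\lambda^2$, and the result follows. □

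**4. Complexity analysis.** Our upper bounds are as follows, with $\Xi$ as in (1).

THEOREM 1. *Suppose that $\Delta\le M^{1/2-\varepsilon}$ for a fixed $\varepsilon>0$.*

(i) *If $(\log K)/(1+\Xi)\to\infty$, then $\widehat N_K/N\to1$ in probability.*

(ii) *If $\Xi=O(1)$, then Algorithm 1 is strongly efficient.*

In part (ii), the hypothesis on $\Delta$ is automatic. We may assume that $\varepsilon\le1/10$ and that $M$ is large. Put $\gamma=\varepsilon/8$, and take $\kappa$ small in terms of $\gamma$, with $\kappa\le1/(32C_0)$. In this section the constants implied by $O(\cdot)$ may depend on $\varepsilon$. Define
$$u(m)=\Delta\Big(\frac mM\Big)^{1/2}\Big(1+\frac{\Delta^2}{\kappa m}\Big)^\gamma,\qquad B(m)=e^3u(m)+m^{1/10}+\frac4\varepsilon.$$
The function $B(m)/\sqrt m$ is decreasing, and for $1\le m\le M$,
$$u(m)\le M^{-7\varepsilon/8}\sqrt m,\qquad u(m)\le2\Delta(m/M)^{1/2-\gamma}.\tag{9}$$

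Call a round *good* if it is sparse and $\sum_js_j^3\le2B(m)^2m$. In a good round, $\lambda^2+v\le2B(m)^2$. We number the rounds from $0$ and indicate the round by a subscript on $a,m,\lambda$ and related quantities. Let $\tau$ be the first round that is not good. Round $0$ is good, and a sparse round reduces $m$ by $2a\le m/2$. Hence $m_\tau>0$ and
$$b_\tau^2\le2\kappa m_\tau,\qquad\lambda_\tau^2\le8B(m_\tau)^2.\tag{10}$$

The proofs of the next two lemmas are given at the end of the section. The first shows that very little of the graph remains at time $\tau$.

LEMMA 5. *Under $P$, the variable $m_\tau$ is bounded in probability. If $\Delta^3=O(M)$, then $E\exp(2C_0\lambda_\tau^2)=O(1)$.*

Our Lyapunov function is $g(\mathbf s)=u(m)^2v/m$. Put $S=\sum_{k<\tau}a_kg_k/m_k$.

LEMMA 6. *We have $ES=O(1+\Xi)$. If $\Xi=O(1)$, then $Ee^{\theta S}=O(1)$ for every fixed $\theta>0$.*

PROOF OF THEOREM 1. Write $L=L_1L_2$, where $L_1$ collects the steps before round $\tau$. Let $\Lambda$ be the sum of $\chi^2$ over these steps. By (6), a good round contributes at most $Ca\lambda^2v/m^2$ to $\Lambda$. This is $O(ag/m)$ if $u(m)\ge m^{1/10}$, and $O(am^{-8/5})$ otherwise. Therefore $\Lambda=O(1+S)$. By (10) and Lemma 4,
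$$L_2\le\exp(C_0\lambda_\tau^2)\le\exp(C_0m_\tau).$$

At each step, $\sum_jp_j\log(p_j/q_j)\le\chi^2$. Hence $E\log L_1\le E\Lambda=O(1+\Xi)$. The negative part of $\log L_1$ has mean at most $EL_1^{-1}=1$. By Markov's inequality and Lemma 5, $(\log L)/(1+\Xi)$ is bounded above in $P$-probability. Part (i) follows from (2) with $t=\sqrt K$.

For part (ii), note that $\sum_jq_j\zeta_j=0$ and $|\zeta_j|\le1$ before round $\tau$. Thus
$$\sum_jp_j(p_j/q_j)^4=\sum_jq_j(1+\zeta_j)^5\le e^{C\chi^2},$$
and so $E[L_1^4e^{-C\Lambda}]\le1$. The Cauchy–Schwarz inequality and Lemma 6 give $EL_1^2\le(Ee^{C\Lambda})^{1/2}=O(1)$. Lemma 5 gives $EL_2^2=O(1)$. Consequently, $E^QL^2=E[L_1L_2]=O(1)$. □

The next proof compares the remaining degrees with independent thinnings of $\mathbf d$. For the configuration model, such a description appears in Janson and Luczak (2007).

PROOF OF LEMMA 5. Fix nonnegative integers $r_1,\dots,r_n$ with sum $|\mathbf r|$. Consider a sparse round leading from $\mathbf s$ to $\mathbf s'$. Put $\delta=b^2/m$ and $\mu=(1-C_1\delta)/m$. We claim that, for a suitable absolute $C_1$,
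$$E\Big[\prod_j\binom{s_j'}{r_j}\,\Big|\,\mathbf s\Big]\le e^{-\mu a|\mathbf r|}\prod_j\binom{s_j}{r_j}.\tag{11}$$
We may assume that $r_i=0$ and $\mathbf r\le\mathbf s$, since otherwise the left side vanishes. During the round, let $R=\sum_{j\notin F}r_j$ and
$$U=e^{-\mu(a-|F|)R}\prod_{j\in F}(1-r_j/s_j).$$
Drawing $j$ multiplies $U$ by at most
$$e^{\mu R}(1-r_j/s_j)e^{\delta r_j/s_j}\le e^{\mu R}\big(1-(1-2\delta)r_j/s_j\big).$$
By (5), $p_j\ge(1-C\delta)s_j/m$. The mean of this factor is therefore at most $e^{\mu R}(1-\mu R)\le1$. So $U$ is a supermartingale, and comparing its first and last values proves (11).

Next, put $x=\Delta^2/(\kappa m)$. Since $2x/(1+x)\ge\min(1,x)\ge\delta/\kappa$ and $a/m\le\delta$,
$$\log\frac{u(m-2a)}{u(m)}\ge-\frac am(1+2\delta)+\frac{\gamma a\delta}{2\kappa m}\ge-\mu a,$$
provided that $\gamma/(2\kappa)\ge C_1+2$. Hence $u(m)^{-|\mathbf r|}\prod_j\binom{s_j}{r_j}$ is a supermartingale up to round $\tau$. As $u(M)\ge\Delta$, optional stopping gives, for every $m$,
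$$P(m_\tau=m\text{ and }\mathbf s\ge\mathbf r\text{ at round }\tau)\le\prod_j\frac{u(m)^{r_j}}{r_j!}.\tag{12}$$

Write $u=u(m)$ and $B=B(m)$. We have
$$\sum_{r>B}(eu)^r/r!\le1/M.\tag{13}$$
Indeed, if $m\ge M^{\varepsilon/2}$, the terms are at most $e^{-r}$ and $B\ge M^{\varepsilon/20}$. Otherwise $eu\le M^{-\varepsilon/2}$ by (9), and $B\ge4/\varepsilon$.

There are two ways in which round $\tau$ can fail to be good. If it is sparse, then the degrees exceeding $B$ have sum of cubes greater than $B^2m$, and hence sum greater than $B^2/\kappa$. We sum (12) over the vectors $\mathbf r$ with $|\mathbf r|>B^2/\kappa$ whose nonzero entries exceed $B$. By (13), the total is at most $e^{-B^2/\kappa}(1+1/M)^n$.

If round $\tau$ is not sparse, then $\kappa m<\Delta^2$ and some degree is at least $r=\lceil\sqrt{\kappa m}\rceil$. By (12) and (9), this has probability at most $n(eu/r)^r\le M^{1-\varepsilon r/2}$. Thus, for $m$ above a constant $m_*$,
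$$P(m_\tau=m)\le e^{1-B^2/\kappa}+1_{\{\kappa m<\Delta^2\}}M^{-\varepsilon\sqrt{\kappa m}/4}.\tag{14}$$
Since $B^2\ge m^{1/5}$, the first assertion follows.

For the second assertion, the values $m\le m_*$ contribute $O(1)$. For larger $m$ we use (10), multiply (14) by $\exp(16C_0B^2)$ and sum. The first terms have bounded sum because $16C_0\le1/(2\kappa)$. When $\kappa m<\Delta^2$,
$$u^2\le\frac{\Delta^2m}M\Big(\frac{2\Delta^2}{\kappa m}\Big)^{1/2}=O(\sqrt m),$$
so $B^2=O(\sqrt m)$. The second terms therefore have bounded sum for large $M$. □

PROOF OF LEMMA 6. Consider a good round, and use primes for values at the start of the next. Expectations are conditional on $\mathbf s$. Put $\phi_j=s_j-\lambda$ and $T=mv=\min_x\sum_js_j(s_j-x)^2$. Taking $x=\lambda$ in the minimum that defines $T'$, we find
$$T'\le T+Y,\qquad Y=\sum_{j\in A}y_j,\qquad y_j=(s_j-1)(\phi_j-1)^2-s_j\phi_j^2.$$
Expanding gives
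$$y_j=-3\phi_j^2-(2\lambda-3)\phi_j+\lambda-1\le-2.9\phi_j^2-2\lambda\phi_j+C\lambda.$$
We compute $EY$ from (7), using
$$\sum_{j\ne i}s_j\phi_j=a(\lambda-a)\ge0,\qquad\sum_{j\ne i}s_j\phi_j^2\ge T-\kappa\lambda m,\qquad\lambda\sum_{j\neq i}s_j|\phi_j\zeta_j|\le C\kappa T.$$
The first relation uses the minimality of the pivot's degree, and the last follows from (5). For small $\kappa$ we obtain
$$EY\le-2.5\,\frac amT+Ca\lambda.\tag{15}$$
Since $|y_j|\le Cb(|\phi_j|+1)$, we also have
$$|Y|\le Cab^2,\qquad EY^2\le a\sum_{j\ne i}\pi_jy_j^2\le Ca^2b^2(v+1).\tag{16}$$

Let $w=u(m)^2/m^2$, so that $g=wT$ and $g'\le\tilde g:=w'(T+Y)$. We have $w'/w\le(m/m')^{1+2\gamma}\le1+2.2a/m$. Therefore (15) yields the Lyapunov inequality
$$E\tilde g\le\Big(1-0.3\frac am\Big)g+CawB.\tag{17}$$
By (9),
$$mwB=O\Big(\frac{\Delta^3}M\Big(\frac mM\Big)^{1/2-3\gamma}+\frac{\Delta^2}{M^{9/10}}\Big(\frac mM\Big)^{1/10-2\gamma}\Big),\tag{18}$$
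and both exponents are positive. Since $wB$ is decreasing in $m$, on every run
$$\sum_{k<\tau}a_kw_kB_k\le\sum_{m=1}^Mw(m)B(m)=O(1+\Delta^3/M).\tag{19}$$
Also, $g_0\le4\Delta^2\sigma^2/M$. Summing (17) up to $\tau$ proves the first assertion.

Now suppose that $\Xi=O(1)$. In a good round,
$$wab^2\le C(mwB)\min(1,\Delta^2/m).$$
This tends to zero uniformly, as one sees from (18) by treating $m\le M^{4/5}$ and $m>M^{4/5}$ separately. By (16), the variable $\xi=\tilde g-E\tilde g$ satisfies $|\xi|=o(1)$ and $E\xi^2=o(1)(ag/m+aw)$, uniformly over good rounds. Hence, for fixed $\theta$ and large $M$,
$$Ee^{5\theta g'}\le\exp\big(5\theta E\tilde g+25\theta^2E\xi^2\big)\le\exp\Big(5\theta g-\theta\frac{ag}m+C\theta awB\Big).$$
Iterating this inequality up to $\tau$ and using (19) gives $Ee^{\theta S}=O(1)$. □

**5. Lower bounds for regular and two-valued sequences.** Suppose now that $\lceil n/2\rceil$ degrees equal $d$ and the others equal $d+\omega$, where $0\le\omega\le d$. The regular case is $\omega=0$. For these sequences, $\Xi\asymp d(d+\omega^2)/n$.

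THEOREM 2. *There is an absolute constant $c_0>0$ such that, if $d\le c_0n$ and $\Xi\to\infty$, then:*

(i) *$E^QL^2\ge\exp(c\min(\Xi,n))$ for large $n$, and the total variation distance of the output graph from the uniform distribution tends to one.*

(ii) *If $\log K=o(\min(\Xi,n))$, then $\widehat N_K/N\to0$ in probability.*

Combining this with Theorem 1 gives the thresholds announced in the abstract.

COROLLARY 1. *For $d$-regular graphs with $d\le c_0n$, Algorithm 1 is strongly efficient if and only if $d=O(\sqrt n)$. If $\sqrt n\ll d\le n^{1-\varepsilon}$, then $\widehat N_K/N$ tends in probability to $0$ when $\log K\ll d^2/n$, and to $1$ when $\log K\gg d^2/n$. For general degrees, the algorithm is strongly efficient whenever $\Delta=O(M^{1/4})$, and the sequences with $\omega=d$ show that no larger order suffices.*

The hypothesis $\Xi\to\infty$ implies $d\ge n^{1/3}$ for large $n$. Let $k_0=\lfloor\varepsilon_0n\rfloor$, where $\varepsilon_0\le1/10$ is a small absolute constant. In the first $k_0$ rounds we have $nd/2\le m\le2nd$ and $b\le2d$, so these rounds are sparse. Call one of them *typical* if every vertex that has not been a pivot in an earlier round has $s_j\ge d/2$.

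By (7), the number of times that a given vertex is drawn in these rounds is dominated under $P$ by a binomial variable with parameters $k_0$ and $Cd/n$. Chernoff's bound shows that all $k_0$ rounds are typical with probability $1-o(1)$.

Let $\lambda^\circ$ and $v^\circ$ be the mean and variance of $s_j$ when $j\ne i$ is drawn with probability $s_j/(m-a)$. The *affinity* of a round is
$$\varrho=\sum_A\sqrt{P(A\mid\mathbf s)\,Q(A\mid\mathbf s)}\le1,$$
where the sum is over unordered sets.

LEMMA 7. *In a typical round, $\varrho\le1-c\min(1,dv^\circ/n^2)$.*

LEMMA 8. *For each $\eta>0$ there is $c(\eta)>0$ such that, for large $n$ and with $P$-probability at least $1-\eta$, at least $k_0/2$ rounds are typical and have $v^\circ\ge c(\eta)(d+\omega^2)$.*

PROOF OF THEOREM 2. For an output graph $G$, the product of $Q(A\mid\mathbf s)/P(A\mid\mathbf s)$ over all rounds equals $NQ(G)$. Hence $\sqrt{NQ(G)}/\prod_k\varrho_k$ has mean one under $P$. On the event of Lemma 8, Lemma 7 gives $\prod_k\varrho_k\le e^{-t}$ with $t=c'(\eta)\min(\Xi,n)$. By Markov's inequality, the set $\mathcal B=\{G:NQ(G)\le e^{-t}\}$ satisfies
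$$P(\mathcal B)\ge1-\eta-e^{-t/2},\qquad Q(\mathcal B)\le e^{-t}.$$
Since $\eta$ is arbitrary, all assertions follow from this and (3). □

PROOF OF LEMMA 7. All probabilities are conditional on $\mathbf s$, and we consider only vertices of positive remaining degree. Put $\delta=d/n+1/d$, which is as small as we wish if $c_0$ is small and $n$ is large. We show that $Q$ draws vertices of high degree less often than $P$ does.

We first need, for $|H|\le2$ and $uw\notin H$, the two-sided estimate
$$P(uw\in G\mid H\subseteq G)=(1+O(\delta))s_us_w/m.\tag{20}$$
The upper bound is Lemma 2. For the lower bound, take $G\supseteq H$ without $uw$. There are at least $(s_u-2)(s_w-2)$ pairs $(x,y)$ with $ux,wy\in G\setminus H$. We can replace these two edges by $uw,xy$ unless $x=y$ or $xy\in G$. By Lemma 2, the conditional expected number of excluded pairs is at most $b+4+8s_us_w\lambda^2/m=O(\delta)s_us_w$. Each resulting graph arises at most $m$ times, and $uw\notin G$ has conditional probability $1-O(\delta)$. This proves (20).

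In the notation of Lemma 3, it follows from (20) and Lemma 2 that
$$E\Big[\frac X{t-2X};\mathcal E_1\Big]\ge\frac1t\sum_{w\ne i,j,l}P(\mathcal E_1,\ wj\in G,\ wl\in G)\ge(1-O(\delta))\frac{as_js_l}{m^3}\sum_{w\ne i,j,l}s_w^2.$$
The last sum is at least $a(m-3b)$, while $P(\mathcal E_2)\le(1+O(\delta))a^2s_js_l/m^2$. So, for $s_j\ge s_l$, identity (8) gives
$$s_l\pi_j-s_j\pi_l\ge-C\delta(s_j-s_l)a^2s_js_l/m^2.\tag{21}$$

Under $Q$, by Proposition 1, the round consists of $a$ draws without replacement with weights $s_j$. Put $\bar\pi_j=Q(j\in A)$, and let $Q_{lj}$ be the probability that both $l$ and $j$ are drawn, with $l$ first. Given that at least one of them is drawn, the first is $j$ with probability $s_j/(s_j+s_l)$. Therefore
$$s_l\bar\pi_j-s_j\bar\pi_l=s_lQ_{lj}-s_jQ_{jl}.$$
For $s_j\ge s_l$ we have $Q_{jl}\ge Q_{lj}$, because drawing the heavier vertex first decreases the intermediate denominators. Summing over the two positions gives $Q_{lj}\ge(1-O(\delta))\binom a2s_js_l/m^2$. Together with (21), this shows that $z_j=\pi_j-\bar\pi_j$ satisfies
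$$(s_j-s_l)(s_lz_j-s_jz_l)\ge(s_j-s_l)^2\frac{a^2s_js_l}{3m^2}.$$
Sum this over $j,l\ne i$ and use $\sum_jz_j=0$. With $\phi_j=s_j-\lambda^\circ$ and $Y=\sum_{j\in A}\phi_j$, the result is
$$EY-E^QY=\sum_js_jz_j\ge\frac{a^2(m-a)v^\circ}{3m^2}\ge\frac{cdv^\circ}n.\tag{22}$$

It remains to bound the $L^2$ norm of $Y$ under either law. Let $Y_r$ be the sum of its first $r$ terms, and let $Z=\sum_{j\in A}\phi_j^2$. By the first bound in (5), $|\zeta_j|\le C(|\phi_j|+\sqrt{v^\circ})/n$. Since $\sum_{j\ne i}s_j\phi_j=0$, the next term of $Y$ has conditional second moment at most $Cv^\circ$ and conditional mean
$$-\frac1D\Big(\lambda^\circ Y_r+\sum_{j\in F}\phi_j^2\Big)+O(v^\circ/n).$$
The second moment bound and $|\phi_j|\le2d$ give $\|Z\|_2\le C(dv^\circ+d\sqrt{dv^\circ})$. Separating $Y_r$ into its martingale and predictable parts, we find that $y=\max_r\|Y_r\|_2$ satisfies
$$y\le C\sqrt{dv^\circ}+\frac{Cd}ny+\frac Cn\|Z\|_2+\frac{Cdv^\circ}n.$$
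Hence $y\le C(\sqrt{dv^\circ}+dv^\circ/n)$. Finally, by the Cauchy–Schwarz inequality,
$$(EY-E^QY)^2\le4(1-\varrho)(EY^2+E^QY^2).$$
With (22), this proves the lemma. □

PROOF OF LEMMA 8. Form $\lfloor n/2\rfloor$ disjoint pairs $(j,l)$ with $d_j-d_l=\omega$. A pair is *alive* in the rounds before the first one that is not typical or has pivot $j$ or $l$. Let $X_k$ be the value of $s_j-s_l$ at round $k\le k_0$, frozen once the pair is no longer alive.

While the pair is alive, (7) and Lemma 2 show that each of the increments $+1$ and $-1$ has probability $\asymp d/n$. By (4) and (7), the drift is at most $C|X_k|/n$ in absolute value. Let $\mathcal M$ be the maximum modulus of the martingale part of $X_k-\omega$, and let $X^*=\max_k|X_k-\omega|$. For small $\varepsilon_0$ we have $X^*\le\mathcal M+(\omega+X^*)/4$. With Doob's inequality, this gives
$$X^*\le\tfrac43\mathcal M+\tfrac13\omega,\qquad E\mathcal M^2\le Cd.\tag{23}$$

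Fix a small $\delta>0$. We choose $h$ so that the expected number of rounds in which the pair is alive and $|X_k|\le h$ is at most $C\delta n$.

If $\omega^2\ge d/\delta$, take $h=\omega/3$. By (23), such a round occurs only if $\mathcal M\ge\omega/4$, which has probability at most $C\delta$.

If $\omega^2<d/\delta$, take $h=\delta^{3/2}\sqrt d$, which exceeds $1$ for large $n$. The function $f(x)=\sqrt{x^2+h^2}$ is convex and $1$-Lipschitz. In a round in which the pair is alive, the conditional mean increment of $f(X_k)$ is at least
$$\frac{cd}{nh}1_{\{|X_k|\le h\}}-\frac{C|X_k|}n.$$
By (23), $E(\omega+X^*)\le C\sqrt{d/\delta}$. Summing over $k$ bounds the expected number in question by $C\sqrt{d/\delta}\cdot nh/d=C\delta n$.

In both cases $h^2\ge c(\delta)(d+\omega^2)$. By Markov's inequality, with probability at least $1-C\delta-o(1)$, all $k_0$ rounds are typical and at least half of them have fewer than $n/8$ alive pairs with $|X_k|\le h$. Such a round has at least $n/4$ alive pairs with $|s_j-s_l|>h$. Each of these contributes at least $dh^2/(4m)$ to $v^\circ$, so $v^\circ\ge ch^2$. Taking $\delta$ small in terms of $\eta$ completes the proof. □

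**6. Power-law degrees.** Fix $\beta>2$, put $\alpha=1/(\beta-1)$, and suppose that
$$d_j\asymp(n/j)^\alpha\qquad(1\le j\le n).\tag{24}$$
In this section constants may depend on $\beta$ and on the constants in (24).

THEOREM 3. (i) *If $\beta>3$, then $W\le CN$ on every run, so Algorithm 1 is strongly efficient.*

(ii) *If $2<\beta<3$, there is $c>0$ such that $\widehat N_K/N\to0$ in probability whenever $K\le\exp(cn^{3-\beta})$.*

Part (i) is Lemma 4 applied to the first round, where $\Delta^2=o(M)$ and $\lambda=O(1)$. The reason for part (ii) is that the algorithm uses up the edges of the largest vertex too slowly. We measure this against a group of vertices of intermediate degree.

Let $1/2<\alpha<1$. For a small constant $\delta>0$, put
$$k=\lfloor\delta n^{3-\beta}\rfloor,\qquad Z=\{k+1,\dots,2k\},\qquad d_*=(n/k)^\alpha,\qquad\ell=kd_*^2/n.$$
The degrees in $Z$ are $\asymp d_*$. We have $M\asymp n$ and $d_1d_*/n\asymp\delta^{-\alpha}$. Each of $\ell$, $k/\ell$, $d_*/\ell$ and $d_1/k$ grows like a positive power of $n$. The constants below do not depend on $\delta$ unless this is indicated.

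LEMMA 9. *There are constants $c_2,C_2$ such that, with probability $1-o(1)$, a uniform graph $G$ with degrees $\mathbf d$ has the following properties.*

(a) *Every vertex of $Z$ has at least $c_2\ell$ neighbors in $Z$.*

(b) *Every subgraph with minimum degree at least $c_2\ell$ has at most $C_2k$ vertices.*

(c) *For all $z\in Z$ and $w\ne z$, some $y\in Z\setminus\{w\}$ is adjacent to $z$ and not to $w$.*

PROOF OF THEOREM 3(ii). Let $\mathcal B$ be the set of graphs with properties (a)–(c). By (3), it suffices to show that $Q(\mathcal B)\le e^{-k}$. In this proof, $\mathbf s$ denotes the current remaining degrees at each step.

Call a step *free* if the pivot is not in $Z\cup\{1\}$, $|F|<c_2\ell$, and every vertex of $Z\setminus F$ is a candidate. These conditions depend only on the past. Put $R=k-\lceil c_2\ell\rceil$ and
$$V=\frac{\prod_{z\in Z}s_z}{(s_1+1)(s_1+2)\cdots(s_1+R)}.$$
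In a free step, drawing $z\in Z$ multiplies $V$ by $1-1/s_z$, drawing vertex $1$ multiplies it by $1+R/s_1$, and other draws leave it unchanged. Under $Q$, the mean relative change is at most $(R-|Z\setminus F|)/D\le0$. Stop just before the first step that is not free, or as soon as $s_1\le C_2k$. The stopped process $V$ is a nonnegative supermartingale.

Consider a run whose output $G$ lies in $\mathcal B$. Its *first phase* consists of the rounds before the first pivot of degree at least $c_2\ell$. By (a), the first pivot from $Z$ has at least this degree. Hence the phase does end, no vertex of $Z$ is a pivot during it, and all edges inside $Z$ remain unused. At the end of the phase, (b) applied to the unused edges gives $s_1\le C_2k$.

Every step of the first phase that begins with $s_1>C_2k$ is free. Only the condition on candidates needs checking. Let $z\in Z\setminus F$, and let $iw$ be an unused edge of $G$. If $w=z$, then $z$ is a candidate. Otherwise take $y$ from (c). Replacing $iw$ and $zy$ by $wy$ among the unused edges gives a simple graph with degrees $\mathbf s-\mathbf e_i-\mathbf e_z$, so again $z$ is a candidate.

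On such a run, therefore, the process stops with $s_1\le C_2k$ and with $s_z\ge c_2\ell$ for all $z\in Z$. Its initial value is at most $(Cd_*)^k/d_1^R$, so it has grown by a factor of at least
$$\Big(\frac{c_2\ell}{Cd_*}\Big)^k\Big(\frac{d_1}{(C_2+1)k}\Big)^R\ge\Big(\frac{c\,\ell d_1}{kd_*}\Big)^kn^{-\lceil c_2\ell\rceil}\ge(c\delta^{-\alpha})^ke^{-o(k)}.$$
For small $\delta$ this exceeds $e^k$. Markov's inequality gives $Q(\mathcal B)\le e^{-k}$. □

PROOF OF LEMMA 9. Any $r$ vertices have total degree at most $Cn^\alpha r^{1-\alpha}$. In particular, any $o(n)$ vertices meet $o(M)$ edges, and neighborhoods have size $o(n)$.

Fix a vertex $w$, put $U=Z\cup\{w\}$, and condition on the status of some pairs inside $U$. Let $uv$ be another pair inside $U$. The conditional odds that $uv\in G$ are at most $2d_ud_v/M$. This follows from the switching of Lemma 2, with $x,y$ chosen outside $U$ and outside the neighborhoods of $u$ and $v$.

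The odds are at least $d_ud_v/(8M)$, provided that the conditioning specifies at most half of the edges at each of $u,v$. To see this, take a graph without $uv$. Choose unspecified edges $uu'$ and $vv'$, and an oriented edge $xy$ that avoids $U$, $u'$, $v'$ and the neighborhoods of $u'$ and $v'$. There are at least $d_ud_vM/8$ choices. Replace the three edges by $uv,u'x,v'y$. This respects the conditioning, and each result arises at most $M^2$ times.

For (a), reveal the pairs $zy$ with $y\in Z$ one at a time, stopping when $\lceil c_2\ell\rceil$ edges have been found. Since $\ell=o(d_*)$, each pair is an edge with conditional probability at least $c\ell/k$. For small $c_2$, Chernoff's bound gives failure probability at most $e^{-c\ell}$.

For (c), first reveal the pairs $wy$ with $y\in Z\setminus\{w,z\}$. The odds of each are at most $C\delta^{-\alpha}$. So, except with probability $e^{-c(\delta)k}$, we find at least $c(\delta)k$ nonneighbors of $w$. Then reveal $zy$ for these $y$ until an edge is found. This fails with probability at most $e^{-c(\delta)\ell}$. A union bound over $z$ and $w$ proves (a) and (c).

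For (b), the switching of Lemma 2 also gives $P(H\subseteq G)\le\prod_{uv\in H}2d_ud_v/M$ whenever $|H|\le M/8$. For a set of $r>C_2k$ vertices, the sum of $2d_ud_v/M$ over its pairs is at most
$$\mu=Cn^{2\alpha-1}r^{2-2\alpha}=Cr\ell(k/r)^{2\alpha-1}.$$
If the set spans a subgraph of minimum degree at least $c_2\ell$, then it spans at least $f=\lfloor c_2\ell r/8\rfloor$ edges, and $f\le M/8$. For large $C_2$, this has probability at most $(e\mu/f)^f\le e^{-f}$. There are at most $n^r$ such sets and $\ell/\log n\to\infty$, so a union bound over the sets and over $r$ proves (b). □

Some boundary cases are not covered by these arguments. We have no bound for regular degrees above $c_0n$ or for the exponent $\beta=3$. For regular degrees of order $n^{1-o(1)}$ up to $c_0n$, and in Theorem 3(ii), we have proved only the lower bound.
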